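\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\allowdisplaybreaks
\newcommand{\bm}[1]{\boldsymbol{#1}}
\newcommand{\av}[1]{[\![#1]\!]}
\newcommand{\rot}{\operatorname{rot}}
\newcommand{\dKG}{\delta_{\mathrm{KG}}}
\newcommand{\MP}{M_{\mathrm{P}}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newtheorem{theorem}{Theorem}
\newtheorem*{corollary}{Corollary}

\title{Gradient instability of axion inflation with strong backreaction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A rolling axion coupled to an Abelian gauge field admits a stationary state, the Anber--Sorbo solution, in which gauge-field production supplies most of the friction. This state was recently found to be stable against homogeneous perturbations in part of parameter space, and the stability was conjectured to extend to inhomogeneous ones. We test this conjecture analytically in the same mean-field model, using the exact linear response at nonzero wavenumber. We first prove that, if the homogeneous limit is stable, every Fourier mode eventually freezes. Before it leaves the horizon, however, each mode crosses an unstable band caused by its mixing with photons in the produced electric field. We obtain the retarded Green function in this band with an error bound. The amplification is $e^{S[1+o(1)]}$, where $S=\frac{\pi\beta}{2H\MP}\big[(\frac23\langle \bm E^2+\bm B^2\rangle)^{1/2}-\langle\bm B^2\rangle^{1/2}\big]$ is of order $\xi\sqrt{\dKG}$ and $\dKG$ is the ratio of gauge friction to Hubble friction. This holds for $\dKG\to\infty$, uniformly in $\xi\ge5/2$, a range that extends into the stable-backreaction region. The amplification does not diminish with the number of gauge fields, and a nearly homogeneous axion requires exponentially many of them.
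\end{abstract}

\section{Introduction}

An approximate shift symmetry keeps the potential of an axion-like inflaton flat~\cite{Freese} and still allows a coupling $\phi F\tilde F$ to gauge fields. Through this coupling the rolling axion amplifies one photon helicity, at a rate set by its dimensionless velocity $\xi$. Anber and Sorbo~\cite{AS} proposed that the resulting friction could sustain inflation on a steep potential. They estimated the perturbations by treating the response of the gauge field as a local friction term, and they suppressed them by introducing many gauge fields.

The response is in fact delayed~\cite{Notari,Resonant}, and at large $\xi$ the delay makes the stationary solution unstable to homogeneous perturbations~\cite{PS,Decay}. Sobol et al.~\cite{Sobol} recently scanned the full parameter plane with the linearized gradient-expansion formalism (LGEF). They discovered a region of \emph{stable backreaction} (SB), at $\xi\lesssim3.14$ and large coupling, in which gauge friction dominates and homogeneous perturbations decay. They argued heuristically that inhomogeneous perturbations should remain small there too, and left the question open. Kulkarni and Sorbo~\cite{KS} confirmed the SB region with a Laplace transform, and stable backreaction has also been found for massive vector fields~\cite{Baker}. All of these stability analyses take the axion to be homogeneous.

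Less is known about axion gradients. Lattice simulations show them growing rapidly, for parameters outside the SB region~\cite{Caravano,Figueroa,Sharma}. They have also been included perturbatively~\cite{DES}. The result closest to ours is that of Domcke, Papageorgiou, Peloso and Sandner~\cite{DPPS}. For one gauge field at constant $\xi$ and $H$, they found that the one-loop correction to the friction is significant whenever backreaction is strong and $\xi\gtrsim2.5$. This shows where the expansion in the coupling fails, but does not determine how perturbations evolve beyond that point. Moreover, if a given friction is shared among $\mathcal N$ gauge fields, that correction scales as $1/\mathcal N$. The obstacle to going further is that the response of the gauge field is nonlocal, as stressed in Ref.~\cite{Creminelli}.

Three questions thus remain: (i)~can a mode with $k\neq0$ grow at late times when the homogeneous mode decays; (ii)~what happens to it before it leaves the horizon; and (iii)~can the axion stay nearly homogeneous when gauge friction dominates? We address them using the full nonlocal response, without expanding in the coupling. The answer to (i) is no (Theorem~\ref{thm:late}). Our main result is the answer to (ii): the mode is amplified by an exponentially large factor, which we compute (Theorem~\ref{thm:gain}). This leads to a lower bound on the gradient energy, which answers (iii) in the negative for sufficiently strong backreaction.

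The underlying mechanism is known in another setting. Axion electrodynamics in a \emph{constant external} electric field is unstable, as shown by Ooguri and Oshikawa~\cite{OO}; see also Ref.~\cite{Boskovic}. We show that the random, isotropic and time-dependent field of the Anber--Sorbo state supports such an instability, and that its strength is tied to the friction.

Section~\ref{sec:model} defines the model. In Sec.~\ref{sec:toy}, we derive the perturbation equation, bound its Lyapunov exponents and solve it inside the horizon. Section~\ref{sec:appl} applies the solution to the strong-backreaction regime and states its limitations. We conclude in Sec.~\ref{sec:concl}. Two appendices supply estimates for the stationary fields and for the memory kernel.

\section{Axion inflation}
\label{sec:model}

We consider the action
\begin{equation}
S[\phi,A_\mu]=\int d^4x\sqrt{-g}\Big[-\frac12(\partial\phi)^2-V(\phi)-\frac14F_{\mu\nu}F^{\mu\nu}-\frac{\beta\phi}{4\MP}F_{\mu\nu}\tilde F^{\mu\nu}\Big].
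\end{equation}
As in Ref.~\cite{Sobol}, the metric is fixed to be de Sitter and $V'$ is constant. The two parameters are $b=\beta H/\MP$ and $v=-V'/H^3$. We set $H=1$, so that $a=e^N$, and a dot denotes $d/dN$. In terms of $\Theta=\beta\phi/\MP$, $\bm{\mathcal E}=a^2\bm E$ and $\bm{\mathcal B}=a^2\bm B$, the equations of motion are
\begin{gather}
\ddot\Theta+3\dot\Theta-a^{-2}\nabla^2\Theta=bv+b^2\langle\bm E\cdot\bm B\rangle,\label{KG}\\
\dot{\bm{\mathcal E}}=a^{-1}(\rot\bm{\mathcal B}-\nabla\Theta\times\bm{\mathcal E})-\dot\Theta\bm{\mathcal B},\qquad
\dot{\bm{\mathcal B}}=-a^{-1}\rot\bm{\mathcal E},\label{Maxwell}
\end{gather}
with $\operatorname{div}(\bm{\mathcal E}+\Theta\bm{\mathcal B})=\operatorname{div}\bm{\mathcal B}=0$. The axion is classical, the gauge field is quantized, and $\langle\cdots\rangle$ is the symmetrized expectation value. This is the mean-field system of Ref.~\cite{Sobol} with the axion gradients restored. For $\mathcal N$ identical gauge fields, $b^2$ in Eq.~\eqref{KG} is replaced by $\mathcal Nb^2$, and the mean-field equations are the leading order in $1/\mathcal N$.

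Expectation values are sums over modes that start in the Bunch--Davies vacuum with momentum $\bm p$. We weight each mode by a window $\chi(p/a)$. The function $\chi(x)$ is nonincreasing, equals one near $x=0$ and vanishes for $x>2\xi$. Here $2\xi>0$ is the spatial mean of $\dot\Theta$, which a perturbation with $k\ne0$ does not change at first order. The step function is the cutoff of Ref.~\cite{Sobol}. Our results hold for every such window, sharp or smooth.

\section{Toy model: de Sitter, constant potential slope, with axion gradients}
\label{sec:toy}

\subsection{Stationary solution and perturbations}

For $\Theta=2\xi N$, the mode functions are $u_\lambda(x)/\sqrt{2p}$, with $x=p/a$ and
\begin{equation}
u_\lambda(x)=e^{\lambda\pi\xi/2}W_{-i\lambda\xi,\frac12}(-2ix),\qquad
u_\lambda''=\Big(\frac{2\lambda\xi}{x}-1\Big)u_\lambda,\qquad \Im(u_\lambda'u_\lambda^*)=1.
\end{equation}
Symmetrized correlators involve only $\Re[u_\lambda(x)u_\lambda^*(\tilde x)]=\sum_FF(x)F(\tilde x)$, where $F$ runs over $\Re u_\lambda$ and $\Im u_\lambda$. We may therefore use modes labeled by $(\bm p,\lambda,F)$, whose fields are real multiples of $\bm\epsilon^\lambda(\bm p)e^{i\bm p\cdot\bm x}$. Their electric and magnetic amplitudes are
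\begin{equation}
(E,B)=\sqrt{p/2}\,\big(F'(x),\lambda F(x)\big),\qquad \dot E=(\lambda x-2\xi)B,\qquad \dot B=-\lambda xE.\label{bg}
\end{equation}
We write $z=E+iB$ and denote the mode sum of any quantity $Q$ by
\begin{equation}
\av{Q}=\frac1{a^4}\sum_{\lambda,F}\int\frac{d^3p}{(2\pi)^3}\,\chi(x)\,Q,\qquad
\frac{d}{dN}\av Q=\av{\dot Q}-4\av Q+\av Q_\partial .\label{sum}
\end{equation}
In the boundary term $\av Q_\partial$, the weight $\chi$ is replaced by $-x\chi'\geq0$.

The constants $e_0=\av{E^2}$, $b_0=\av{B^2}$ and $g_0=-\av{EB}$ are the values of $\langle\bm E^2\rangle$, $\langle\bm B^2\rangle$ and $-\langle\bm E\cdot\bm B\rangle$. The stationary solution obeys $6\xi+b^2g_0=bv$, and the ratio of gauge friction to Hubble friction is $\dKG=b^2g_0/(6\xi)$. Define $\varrho=e_0+b_0$ and $f=\av{|z|^2}_\partial/\varrho$. Since $d|z|^2/dN=-4\xi EB$, Eq.~\eqref{sum} gives the energy balance
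\begin{equation}
(4-f)\varrho=4\xi g_0 .\label{balance}
\end{equation}
Appendix~\ref{app:bg} shows that $g_0>0$, so $0\le f<4$. Two scales will govern the perturbations:
\begin{equation}
m^2=b^2b_0,\qquad \mu^2=\frac23b^2\varrho=\frac{4\xi^2\dKG}{1-f/4}\ \ge\ 4\xi^2\dKG .\label{scales}
\end{equation}

Now let $\delta\Theta=\theta(N)e^{i\bm k\cdot\bm x}$, and let $\kappa=k/a$ be the physical wavenumber. The field $\bm{\mathcal D}=\delta\bm{\mathcal E}+\delta\Theta\,\bm{\mathcal B}$ is transverse by the Gauss law, so using it accounts exactly for the longitudinal electric field. Equations~\eqref{Maxwell} become
\begin{equation}
\dot{\bm{\mathcal D}}=a^{-1}\rot(\delta\bm{\mathcal B}-\delta\Theta\,\bm{\mathcal E})-2\xi\,\delta\bm{\mathcal B},\qquad
\delta\dot{\bm{\mathcal B}}=-a^{-1}\rot(\bm{\mathcal D}-\delta\Theta\,\bm{\mathcal B}).
\end{equation}
Each background mode sources a perturbation of momentum $\bm q=\bm p+\bm k$ and helicity $h=\pm$. Let $y=q/a$, and let $D$ and $Y$ be the amplitudes of $\bm{\mathcal D}$ and $\delta\bm{\mathcal B}$ with the overlap $\bm\epsilon^{h*}(\bm q)\cdot\bm\epsilon^\lambda(\bm p)$ factored out. Then
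\begin{equation}
\dot D=(hy-2\xi)Y-hy\theta E,\qquad \dot Y=-hy(D-\theta B).\label{DY}
\end{equation}
The squared modulus of the overlap is $T=\frac14(1+h\lambda\,\hat{\bm p}\cdot\hat{\bm q})^2$, and the linearized Klein--Gordon equation reads
\begin{equation}
\boxed{\ \ddot\theta+3\dot\theta+(\kappa^2+m^2)\theta=b^2U,\qquad U=\sum_h\av{T(EY+BD)}\ }\label{master}
\end{equation}

We study the retarded Green function $G(N,N_0)$. It is the solution $\theta(N)$ with $\theta=D=Y=0$ and $\dot\theta=1$ at $N=N_0$. A tilde will mark a quantity at the earlier time $N-\tau$; for example, $\tilde\kappa=\kappa e^\tau$. Integrals over $\tau$ run from $0$ to $N-N_0$ unless stated otherwise.

For $\theta=0$, Eq.~\eqref{DY} is solved by $(u_h'(y),hu_h(y))$ and its conjugate. Variation of constants then gives the exact response
\begin{equation}
U(N)=-\sum_h\int d\tau\,\av{T\,\tilde y\,\Im(\mathcal O\tilde{\mathcal O}^*)}\,\tilde\theta,\qquad \mathcal O=hEu_h(y)+Bu_h'(y).\label{kernel}
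\end{equation}

\subsection{Lyapunov exponents}

For $k\to0$, an integration by parts (Appendix~\ref{app:kernel}) turns Eqs.~\eqref{master} and \eqref{kernel} into
\begin{equation}
\ddot\theta+3\dot\theta+b^2\!\int\! d\tau\,\mathcal K(\tau)\,\dot\theta(N-\tau)=0,\quad
\mathcal K(\tau)=\sum_\lambda\int\frac{x^3\chi\,dx}{4\pi^2}\Im\big[u_\lambda(x)u_\lambda'(x)u_\lambda^{*}(xe^\tau)^2\big].\label{hom}
\end{equation}
Since $\mathcal K=O(e^{-\tau})$, the homogeneous Lyapunov exponents with $\Re\zeta>-1$ are the zeros of%
\footnote{Approximate characteristic functions were derived in Refs.~\cite{PS,KS}. The LGEF of Ref.~\cite{Sobol} differs from Eq.~\eqref{hom} in its treatment of the modes at the cutoff, which it evaluates at the instantaneous value of $\xi$. We do not locate the zeros of $\Delta$, and nothing after this subsection depends on where they are.}
\begin{equation}
\Delta(\zeta)=\zeta+3+b^2\int_0^\infty d\tau\,\mathcal K(\tau)e^{-\zeta\tau}.
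\end{equation}
The same function controls every wavenumber at late times.

\begin{theorem}\label{thm:late}
Let $\alpha>-1$ and suppose that $\Delta$ has no zeros with $\Re\zeta\ge\alpha$. Then, for every $k$ and $N_0$,
\begin{equation}
|\dot G|+\kappa|G|\le C\,e^{\alpha(N-N_0)},\label{late}
\end{equation}
where $C$ does not depend on $N$. In particular, if $\Delta$ has no zeros with $\Re\zeta\geq0$, then $G$ tends to a constant.
\end{theorem}

\begin{proof}
Set $N_0=0$, $\theta=G$ and $\psi=\dot\theta$. Appendix~\ref{app:kernel} shows that
\begin{gather}
\dot\psi+3\psi+b^2\int d\tau\,\mathcal K\tilde\psi=\mathcal R,\label{pertV}\\
|\mathcal R|\le b^2\int d\tau\,|K_1(\kappa,\tau)-\mathcal K(\tau)|\,|\tilde\psi|+C\kappa|\theta|+C\kappa\int d\tau\,|\tilde\theta|.\label{Rbound}
\end{gather}
Here $|K_1|\le Ce^{-\tau}$, and $K_1\to\mathcal K$ for each $\tau$ as $\kappa\to0$.

Let $M(N)=\sup_{N'\le N}e^{-\alpha N'}|\psi(N')|$. The first term in Eq.~\eqref{Rbound} is $o(1)e^{\alpha N}M(N)$ by dominated convergence. So are the other two, because $|\theta|\le N\max(1,e^{\alpha N})M(N)$, $\kappa\propto e^{-N}$ and $\alpha>-1$.

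Let $\psi_0$ solve Eq.~\eqref{pertV} with $\mathcal R=0$ and $\psi_0(0)=1$. We use the Paley--Wiener theorem for Volterra integro-differential equations~\cite[Ch.~3]{GLS}: if the kernel is integrable and the characteristic function has no zeros in the closed right half-plane, then the fundamental solution and its derivative are integrable. Applied to $e^{-\alpha N}\psi_0$, it shows that this function is integrable and bounded. From $\psi=\psi_0+\psi_0*\mathcal R$ we get $e^{-\alpha N}|\psi|\le C+o(1)M(N)$. Hence $M$ is bounded, which proves Eq.~\eqref{late}.

Finally, $\Delta$ has finitely many zeros with $\Re\zeta\ge-1/2$. If none has $\Re\zeta\ge0$, we can choose $\alpha<0$, and $\dot G$ is integrable.
\end{proof}

This confirms the expectation of Ref.~\cite{Sobol} that superhorizon modes inherit the stability of the homogeneous mode. However, the constant in Eq.~\eqref{late} contains the whole subhorizon history of the mode, to which we now turn.

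\subsection{Closed equations inside the horizon}
\label{sec:closure}

Let $\nu=1+2\xi$. For $\kappa\gg\nu$, the continuum of gauge modes acts like a single oscillator. Its variables are $U=\sum_h\av{T\mathsf u}$ and $W=\sum_h\av{T\mathsf w}$, where $\mathsf u=EY+BD$ and $\mathsf w=h(BY-ED)$. We will show that, for $\kappa\ge2\nu$,
\begin{equation}
\dot U=\kappa W+R_1,\qquad \dot W+(4-f)W=-\kappa U+\tfrac23\varrho\kappa\theta+R_2,\label{closed}
\end{equation}
with remainders bounded by
\begin{equation}
|R_1|\le C\varrho\nu^2\mathcal M,\qquad |R_2|\le C\varrho\nu^2\Big(\mathcal M+\frac{|\theta|}\kappa\Big),\qquad
\mathcal M=\int d\tau\,(1+\kappa\tau)e^{2\nu\tau}|\tilde\theta| .\label{rem}
\end{equation}
All constants in this subsection are absolute.

Equations~\eqref{bg} and \eqref{DY} imply the exact relations
\begin{equation}
\dot{\mathsf u}=(y+h\lambda x)\mathsf w-4\xi BY,\qquad
\dot{\mathsf w}=-(y+h\lambda x-2h\xi)\mathsf u+y|z|^2\theta .
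\end{equation}
Inserting them in Eq.~\eqref{sum} gives Eq.~\eqref{closed} with
\begin{align}
R_1&=\sum_h\Big(\av{T\{(y-\kappa+h\lambda x)\mathsf w-4\xi BY-4\mathsf u\}}+\av{T\mathsf u}_\partial\Big),\label{R1}\\
R_2&=\sum_h\Big(\av{T\{(\kappa-y-h\lambda x+2h\xi)\mathsf u-f\mathsf w\}}+\av{T\mathsf w}_\partial\Big)
+\theta\Big(\sum_h\av{Ty|z|^2}-\tfrac23\varrho\kappa\Big).\label{R2}
\end{align}

To estimate these, put $Z=D+iY$, so that
\begin{equation}
\dot Z=-ihyZ-2\xi\Im Z-hy\theta z^*,\qquad \dot z=-i\lambda xz-2\xi\Im z .
\end{equation}
The first term in each equation is a pure rotation. By Gronwall's inequality, the propagator over a time $\tau$, in either direction, differs from this rotation by at most $e^{2\xi\tau}-1$ in norm. All contributing modes have $|y-\kappa|\le x\le2\xi$. Thus $z$ rotates by at most $2\xi(e^\tau-1)$, and the rotation angle $\tilde y-y$ of $Z$ differs from $\tilde\kappa-\kappa$ by at most the same amount. Duhamel's formula therefore gives
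\begin{equation}
\big|Z-z^*(-hI_c+iI_s)\big|\le4\nu|z|\mathcal M,\qquad
I_c+iI_s=\int d\tau\,\tilde\kappa\,e^{i(\tilde\kappa-\kappa)}\tilde\theta ,
\end{equation}
where $I_c$ and $I_s$ are real and bounded by $\kappa\mathcal M$. Up to errors $O(\nu|z|^2\mathcal M)$, it follows that
\begin{equation}
\mathsf u=|z|^2I_s,\qquad \mathsf w=|z|^2I_c,\qquad BY=EB\,I_s+hB^2I_c .\label{lead}
\end{equation}
If $\vartheta$ is the angle between $\bm p$ and $\bm k$, we also have
\begin{equation}
y-\kappa=x\cos\vartheta+O(\nu^2/\kappa),\qquad T=T_0+O(\nu/\kappa),\qquad T_0=\tfrac14(1+h\lambda\cos\vartheta)^2.\label{geom}
\end{equation}

The coefficients of $\mathsf u$, $\mathsf w$ and $BY$ in Eqs.~\eqref{R1} and \eqref{R2} are $O(\nu)$. Using Eqs.~\eqref{lead} and \eqref{geom} in these terms therefore costs $O(\varrho\nu^2\mathcal M)$. The angular averages of $\sum_hT_0$, $\sum_hhT_0$ and $\sum_hT_0\cos\vartheta$ are $2/3$, $0$ and $0$. What is left of $R_1$ is then $\frac23I_s(4\xi g_0-4\varrho+f\varrho)$, which vanishes by the energy balance~\eqref{balance}. What is left of the first sum in $R_2$ is $\frac23I_c(-f\varrho+f\varrho)=0$.

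In the last term of $R_2$, the quantity $\sum_hTy/\kappa$ is a smooth function of $x/\kappa$ and $\cos\vartheta$, unchanged when both arguments flip sign. Its angular average is thus even in $x/\kappa$ and equals $\frac23+O(\nu^2/\kappa^2)$. This proves Eq.~\eqref{rem}.

\subsection{Instability criterion}

Introduce the vectors $\vec X=(\theta,\,b^2U/(\mu\kappa))$ and $\vec P=(\dot\theta,\,b^2W/\mu)$, and set $j_i=b^2R_i/\mu$. Equations~\eqref{master} and \eqref{closed} become
\begin{equation}
\dot{\vec X}=\vec P+\begin{pmatrix}0&0\\0&1\end{pmatrix}\vec X+\begin{pmatrix}0\\ j_1/\kappa\end{pmatrix},\qquad
\dot{\vec P}=-\mathsf L\vec X-\begin{pmatrix}3&0\\0&4-f\end{pmatrix}\vec P+\begin{pmatrix}0\\ j_2\end{pmatrix},\label{XP}
\end{equation}
with the frequency matrix
\begin{equation}
\mathsf L=\begin{pmatrix}\kappa^2+m^2&-\mu\kappa\\-\mu\kappa&\kappa^2\end{pmatrix}.
\end{equation}
This matrix has a negative eigenvalue precisely when
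\begin{equation}
\boxed{\ 0<\kappa^2<\kappa_c^2\equiv\mu^2-m^2=\frac{\beta^2}{3H^2\MP^2}\big(2\langle\bm E^2\rangle-\langle\bm B^2\rangle\big)\ }\label{band}
\end{equation}
The electric field drives the instability and the magnetic field opposes it. In Appendix~\ref{app:bg} we prove that
\begin{equation}
m^2\le\tfrac9{10}\mu^2\qquad\text{for all }\xi\ge5/2 ,\label{ratio}
\end{equation}
so the band exists throughout this range.

Inside the band, let $w>0$ solve $w(w+m^2)=\mu^2\kappa^2$. It increases from $0$ to $\kappa_c^2$ as $\kappa$ goes from $0$ to $\kappa_c$. The eigenvalues of $\mathsf L$ are $-\gamma^2$ and $\Omega^2$, with unit eigenvectors $\vec e_1=(c,s)$ and $\vec e_2=(s,-c)$, where
\begin{equation}
\gamma^2=w-\kappa^2=\frac{w(\kappa_c^2-w)}{\mu^2},\quad \Omega^2=w+m^2+\kappa^2,\quad
c^2=\frac{w}{2w+m^2},\quad s^2=1-c^2 .\label{eig}
\end{equation}
The growth rate $\gamma$ reaches $\kappa_c^2/(2\mu)$ per $e$-folding. Its integral over the band follows from $\int_0^Adw\sqrt{w(A-w)}/(w+B)=\frac\pi2(\sqrt{A+B}-\sqrt B)^2$:
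\begin{equation}
\boxed{\ S\equiv\int_0^{\kappa_c}\gamma\,\frac{d\kappa}\kappa
=\int_0^{\kappa_c^2}\frac{\sqrt{w(\kappa_c^2-w)}}{2\mu}\Big(\frac1w+\frac1{w+m^2}\Big)dw=\frac\pi2(\mu-m)\ }\label{S}
\end{equation}

\subsection{Amplification factor}

A negative instantaneous eigenvalue does not by itself imply growth, since Eq.~\eqref{XP} has time-dependent coefficients and memory. The next theorem controls both. Subscripts $0$ and $1$ on $\kappa$, $\gamma$, $w$ and $c$ refer to the times $N_0$ and $N_1$.

\begin{theorem}\label{thm:gain}
For each $\sigma\in(0,1)$ there are constants $C_0$ and $C_1$, independent of $\xi$, $b$ and $\chi$, with the following property. Suppose that $\mu>m$, that $\kappa_0<\kappa_c$ with $\gamma_0\ge\sigma\mu$, and that $C_0\nu\le\kappa_1\le\kappa_0/2$. Then the Green function of Eqs.~\eqref{DY} and \eqref{master} is
\begin{equation}
\boxed{\ G(N_1,N_0)=\frac{c_0c_1}{2\sqrt{\gamma_0\gamma_1}}\Big(\frac{\kappa_1}{\kappa_0}\Big)^{3/2}\Big(\frac{w_0}{w_1}\Big)^{f/4}
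\exp\Big[\int_{\kappa_1}^{\kappa_0}\gamma\,\frac{d\kappa}\kappa+\mathsf r\Big],\quad |\mathsf r|\le C_1\frac{\nu^2\gamma_1}{\kappa_1^2}\ }\label{Green}
\end{equation}
\end{theorem}

\begin{proof}
All constants in this proof depend only on $\sigma$.

\emph{Step 1: bounds on the coefficients.} The ratio $\gamma^2/\kappa^2=\mu^2/(w+m^2)-1$ increases with time, and $\gamma_0\ge\sigma\mu\geq\sigma\kappa_0$. Hence, for $N\ge N_0$, Eq.~\eqref{eig} gives
\begin{equation}
\gamma\ge\sigma\kappa,\qquad \gamma^2\le w\le C\gamma^2,\qquad \tfrac12w\le c^2\Omega^2\le w,\qquad \mu\kappa\le\sqrt w\,\Omega .\label{ineq}
\end{equation}
Also $c_0^2\ge\sigma^2/2$, because $2w+m^2\le2\mu^2$. From $\dot\kappa=-\kappa$ and $\dot w=-2s^2w$ we find $|\dot\gamma/\gamma|\le C$, $|\dot\Omega/\Omega|\le1$ and $|\dot{\vec e}_i|\le c$. Since $w$ and $\Omega$ decrease with time, their earlier values obey $\tilde\gamma\ge\gamma/C$ and $\tilde\Omega\ge\Omega$.

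\emph{Step 2: normal modes.} Let $X_i=\vec e_i\cdot\vec X$ and $P_i=\vec e_i\cdot\vec P$, and define
\[
A_\pm=\gamma X_1\pm P_1,\qquad A_o=\Omega X_2+iP_2,\qquad A_\perp=(A_-^2+|A_o|^2)^{1/2}.
\]
Initially, $A_+=c_0$ and $A_\perp=1$. In the basis $\vec e_i$, the two diagonal matrices in Eq.~\eqref{XP} have bounded entries, and their off-diagonal entries are $O(c)$. Using $c\Omega\le C\gamma$ and $\gamma\le\Omega$, we obtain
\begin{align}
\dot A_+&=\Big(\gamma+\frac{\dot\gamma}{2\gamma}-\frac32+\frac{fs^2}2\Big)A_++O(A_\perp+J),\label{Aplus}\\
\dot A_-&=-\gamma A_-+O(|A_+|+A_\perp+J),\label{Aminus}\\
\dot A_o&=-i\Omega A_o+O(|A_+|+A_\perp+J),\label{Aosc}
\end{align}
where $J=\gamma|j_1|/\kappa+|j_2|$. The last two terms in the bracket of Eq.~\eqref{Aplus} come from $\frac12[s^2-3c^2-(4-f)s^2]$. By Eq.~\eqref{ineq}, the axion amplitude $\theta=cX_1+sX_2$ satisfies
\begin{equation}
\theta=\frac c{2\gamma}\big[A_++O(A_\perp)\big],\qquad |\theta|\le C\,\frac{|A_+|+A_\perp}\Omega .\label{thetaA}
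\end{equation}

\emph{Step 3: the growing mode dominates.} Let $n=A_\perp/A_+$ and consider the conditions
\begin{equation}
A_+>0,\qquad n\le2/\sigma,\qquad \dot A_+\ge\tfrac12\gamma A_+ .\label{boot}
\end{equation}
For large $C_0$ they hold strictly at $N_0$, where $J=0$. Suppose that they hold up to a time $N\le N_1$. Then Step 1 and Eq.~\eqref{thetaA} give $|\tilde\theta|\le Ce^{-\gamma\tau/C}A_+/\Omega$. As $\gamma\ge\sigma C_0\nu$, this decay overcomes the factor $e^{2\nu\tau}$ in $\mathcal M$ once $C_0$ is large. Thus $\mathcal M\le CA_+/(\gamma\Omega)$, and Eqs.~\eqref{rem} and \eqref{ineq} yield
\begin{equation}
J\le C\frac{\mu\nu^2}{\kappa\Omega}A_+\le C\frac{\nu^2\gamma}{\kappa^2}A_+ .\label{J}
\end{equation}
Put $\epsilon=1/\kappa+\nu^2/\kappa^2$, which is at most $2/C_0$. The leading terms of Eqs.~\eqref{Aminus} and \eqref{Aosc} do not increase $A_\perp$, so
\begin{equation}
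\dot A_+/A_+\ge\gamma(1-C\epsilon),\qquad \dot n\le-\tfrac12\gamma n+C\gamma\epsilon .\label{ndot}
\end{equation}
For large $C_0$, these inequalities prevent any of the conditions \eqref{boot} from being saturated. By continuity, they hold on all of $[N_0,N_1]$.

\emph{Step 4: integration.} Since $\epsilon$ increases with time and $\int\gamma\,dN\ge\sigma(\kappa_0-\kappa)$, Eq.~\eqref{ndot} implies
\[
n\le Ce^{-\sigma(\kappa_0-\kappa)/2}+C\epsilon .
\]
Both $n(N_1)$ and $\int n\,dN$ are therefore at most $C\epsilon(N_1)\le C\nu^2\gamma_1/\kappa_1^2$. Because $\gamma/\kappa\le\gamma_1/\kappa_1$, Eq.~\eqref{J} gives the same final bound for $\int(J/A_+)\,dN$. Divide Eq.~\eqref{Aplus} by $A_+$ and integrate, using $\int s^2dN=\frac12\ln(w_0/w_1)$. Inserting the result in Eq.~\eqref{thetaA} proves Eq.~\eqref{Green}.
\end{proof}

At fixed $\xi$, the ratio $\gamma/\kappa\le\kappa_c/m$ is bounded independently of $b$. Equation~\eqref{Green} then determines $G$, including its prefactor, with relative error $O(1/\kappa_1)$. It remains valid until a $b$-independent number of $e$-foldings before horizon crossing.

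\section{Application to the strong-backreaction regime}
\label{sec:appl}

\subsection*{Growth of perturbations}

For $\xi\ge5/2$, Eqs.~\eqref{scales}, \eqref{ratio} and \eqref{S} give
\begin{equation}
S\ge0.08\,\mu\ge0.16\,\xi\sqrt{\dKG}.\label{Slow}
\end{equation}
The whole of this exponent is realized when backreaction is strong.

\begin{corollary}
For every $\varepsilon>0$ there are numbers $\delta_*$ and $\Delta N$, depending only on $\varepsilon$, with the following property. If $\xi\ge5/2$ and $\dKG\ge\delta_*$, then every mode $k\neq0$ passes through a subhorizon interval $[N_0,N_1]$ of length $\Delta N$ for which
\begin{equation}
e^{(1-\varepsilon)S}\le G(N_1,N_0)\le e^{(1+\varepsilon)S}.\label{gain}
\end{equation}
\end{corollary}

\begin{proof}
Take $\kappa_0/\kappa_c\in[1-2\eta,1-\eta]$ and $\kappa_1=\eta\kappa_0$, with $\eta$ small. Since $\gamma^2\le w\le\mu\kappa$, the two omitted ends of the integral \eqref{S} contribute $O(\mu\sqrt\eta)$. By Eq.~\eqref{Slow}, we can fix $\eta$ so that this is less than $\varepsilon S/2$.

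The ratio $\gamma_0/\mu$ is a positive continuous function of $\kappa_0/\kappa_c$ and of $m^2/\mu^2\in[0,9/10]$. It therefore exceeds some $\sigma(\eta)>0$. Moreover, $\mu\ge\frac56\nu\sqrt{\dKG}$, so $\kappa_1\ge C_0\nu$ for large $\dKG$, and Theorem~\ref{thm:gain} applies. The logarithm of the prefactor in Eq.~\eqref{Green} is $-\ln\mu+O(1)$, and $\mathsf r=O(\nu^2/\mu)=O(\mu/\dKG)$. Both are $o(S)$ as $\dKG\to\infty$, uniformly in $\xi$.
\end{proof}

At large coupling, the SB region of Ref.~\cite{Sobol} extends up to $\xi\approx3.14$. The corollary covers its part with $\xi\ge5/2$ and $\dKG\geq\delta_*$. The stability found there thus coexists with an arbitrarily large amplification of inhomogeneities within a fixed number of $e$-foldings. The corollary applies equally at larger $\xi$, where the homogeneous mode is unstable.

This also shows why the extrapolation from $k=0$ fails. The Green function depends on $k$ only through $\kappa_0$ and $\kappa_1$. A mode of very long wavelength has crossed the band \eqref{band} just like any other, only earlier, whereas a strictly homogeneous perturbation never crosses it. A flat superhorizon spectrum means that all modes were amplified equally, and it places no limit on their common amplification.

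\subsection*{Gradient energy}

Quantum fluctuations necessarily seed this growth. Suppose that the full theory has a stationary, statistically homogeneous and isotropic state whose linear response is described by the mean-field equations. This is the hypothesis that we wish to test. Let $\mathcal P_\phi(\kappa)$ be the dimensionless axion power spectrum in that state.

By the Kubo formula, the commutator of the Fourier amplitudes of $\phi$ at times $N_1$ and $N_0$ has an expectation value of modulus $|G|/a^3(N_0)$. The Cauchy--Schwarz inequality bounds this by twice the geometric mean of the two variances. Hence
\begin{equation}
\sqrt{\mathcal P_\phi(\kappa_0)\mathcal P_\phi(\kappa_1)}\ge\frac{H^2}{4\pi^2}\,\kappa_0^3\,|G(N_1,N_0)| .\label{unc}
\end{equation}
No model of the noise is needed. The gradient energy is $\rho_{\rm grad}=\frac12H^2\int\kappa^2\mathcal P_\phi\,d\ln\kappa$, and
\[
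\kappa_0^2\mathcal P_\phi(\kappa_0)+\kappa_1^2\mathcal P_\phi(\kappa_1)\ge2\kappa_0\kappa_1\sqrt{\mathcal P_\phi(\kappa_0)\mathcal P_\phi(\kappa_1)}.
\]
Integrating over the range of $\kappa_0$ used in the corollary gives $\rho_{\rm grad}\ge C(\varepsilon)^{-1}\mu^4H^4e^{(1-\varepsilon)S}$. For $\mathcal N$ gauge fields, $\dKG=\mathcal Nb^2g_0/(6\xi)$, and the kinetic energy is $\rho_{\rm kin}=\mathcal N\xi g_0H^4/(3\dKG)$. After increasing $\delta_*$ if necessary, we find
\begin{equation}
\boxed{\ \frac{\rho_{\rm grad}}{\rho_{\rm kin}}\ge\frac{3\dKG}{\mathcal N\xi g_0(\xi)}\,e^{(1-\varepsilon)S}\qquad(\xi\ge5/2,\ \dKG\ge\delta_*)\ }\label{nogo}
\end{equation}
The homogeneous approximation needs this ratio to be small; comparison with the lattice suggests a few percent at most~\cite{DES,DPPS}. At fixed $\xi$ and $\dKG$, the exponent $S$ does not depend on $\mathcal N$. A nearly homogeneous Anber--Sorbo state therefore requires $\ln\mathcal N$ to grow at least as fast as $\sqrt{\dKG}$. For any fixed $\mathcal N$ and $\xi\ge5/2$, it is inconsistent once $\dKG$ is large enough.

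\subsection*{Size of the effect and range of validity}

For orientation, one may use the large-$\xi$ expressions $e_0\approx2.6\times10^{-4}e^{2\pi\xi}/\xi^3$ and $b_0\approx3.0\times10^{-4}e^{2\pi\xi}/\xi^5$~\cite{Jimenez}, with $f\approx0$. They give
\begin{equation}
\kappa_c\approx2\sqrt{(\xi^2-1.7)\,\dKG},\qquad S\approx\pi(\xi-1.3)\sqrt{\dKG}.
\end{equation}
For example, $S\approx17$ at $\xi=3$ and $\dKG=10$. This number is an estimate only. We have not evaluated $\delta_*$, so our proofs do not settle any particular point of moderate $\dKG$. For $\xi<5/2$, Theorem~\ref{thm:gain} holds whenever $2e_0>b_0$, but we have not proved this inequality there.

Like Ref.~\cite{Sobol}, we have omitted metric perturbations and the vacuum modes above the window. The latter omission is reasonable if the band lies below the strong-coupling scale $\sim4\pi\MP/\beta$, that is, if
\begin{equation}
(b\mu)^2\approx24\,\xi^3\dKG^2/g_0\lesssim(4\pi)^2 .
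\end{equation}
At $\xi=3.14$, where $g_0\approx1220$~\cite{Sobol}, this requires $\dKG\lesssim16$. Deeper in the SB region, our result is a statement about the cutoff model in which that region was found. The allowed range of $\dKG$ grows exponentially with $\xi$, whereas $\delta_*$ does not depend on $\xi$. At sufficiently large $\xi$, the corollary therefore applies well within the effective theory.

\section{Conclusions}
\label{sec:concl}

We have extended the linear stability analysis of the Anber--Sorbo solution from homogeneous perturbations to nonzero wavenumbers, keeping the exact mode functions, both helicities and the memory of the gauge field. At late times, gradients introduce no new instability. Inside the horizon, they open the unstable band \eqref{band}, in which the Green function is given by Eq.~\eqref{Green}.

The amplification exponent is $S=\frac\pi2(\mu-m)$. For $\xi\geq5/2$ it cannot be made small at strong backreaction, because the work done against gauge friction is stored in the same fields that drive the instability. Stability of the homogeneous mode is therefore not sufficient for the axion to remain homogeneous. Equation~\eqref{nogo} quantifies the failure for any number of gauge fields.

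The edge of the band lies at $k/(aH)\sim2\xi\sqrt{\dKG}$, above the usual tachyonic scale $2\xi$ when $\dKG\gg1$. A lattice study of stable backreaction would need to resolve it. The behavior at $\dKG$ of order unity and the nonlinear end state of the instability remain open. The first can be studied numerically from Eqs.~\eqref{master} and \eqref{kernel}.

\appendix

\section{Properties of the stationary fields}
\label{app:bg}

\paragraph{Monotonicity.} We use the classical Laplace representation of the modulus of a Coulomb wave, which is quickly rederived. The functions $|u_\lambda|^2$, $\Re u_\lambda^2$ and $\Im u_\lambda^2$ span the solutions of
\[
xP'''+4(x-2\lambda\xi)P'+4\lambda\xi P/x=0 ,
\]
and $|u_\lambda|^2$ is the only solution that tends to $1$ at infinity. The Ansatz
\[
P=1+\int_0^\infty e^{-2xt}\omega'(t)\,dt,\qquad \omega(0)=1,
\]
solves this equation if $[t(1+t^2)\omega']'=2\lambda\xi(2t\omega'+\omega)$. With $t=\tan\varphi$ and $\omega=e^{2\lambda\xi\varphi}Q(\varphi)$, this condition becomes
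\[
(Q'\tan\varphi)'=4\xi^2Q\tan\varphi .
\]
The regular solution with $Q(0)=1$ is positive and increasing, so $Q''\le4\xi^2Q$. Then $4\xi^2Q^2-Q'^2$ is nondecreasing, and $0\le Q'<2\xi Q$. It follows that $\omega'$ is integrable and $\lambda\omega'>0$.

Thus $|u_+|^2$ decreases with $x$, while $|u_-|^2$ increases to $1$. In particular,
\[
g_0=-\frac1{8\pi^2}\sum_\lambda\lambda\int x^3\chi\,(|u_\lambda|^2)'\,dx>0 .
\]

\paragraph{Proof of Eq.~\eqref{ratio}.} The claim is equivalent to $b_0\le\frac32e_0$. It suffices to show, for each helicity, that
\begin{equation}
\int_0^{2\xi}x^3\chi\,\big(\tfrac32|u_\lambda'|^2-|u_\lambda|^2\big)dx\ge0 .\label{goal}
\end{equation}
For $\lambda=-$, the Wronskian gives $|u_-'|\ge1/|u_-|\ge1\ge|u_-|$, which is enough.

For $\lambda=+$, let $r=1-x/(2\xi)$ and $\ell=-\Re(u_+'/u_+)>0$. The mode equation gives
\[
\frac{d\ell}{dr}=2\xi\Big(\frac r{1-r}-\ell^2+\frac1{|u_+|^4}\Big).
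\]
Set $\ell_0=\frac52r^2$. Since $r^2(1-r)\le\frac4{27}<\frac4{25}$, we have $r/(1-r)-\ell_0^2\ge r$. For $\xi\ge5/2$, this makes $\ell_0$ a subsolution, so $\ell\ge\ell_0$. Consequently $|u_+'|^2\ge\frac{25}4r^4|u_+|^2$. Also, $d\ln|u_+|^2/dr=4\xi\ell\ge25r^2$, so the function $\Phi(r)=\chi|u_+|^2e^{-25r^3/3}$ is nondecreasing.

The factor $\frac{75}8r^4-1$ changes sign once, from negative to positive, at some $r_*$. The left-hand side of Eq.~\eqref{goal} is therefore at least $(2\xi)^4\Phi(r_*)I$, where
\[
I=\int_0^1(1-r)^3e^{25r^3/3}\Big(\frac{75}8r^4-1\Big)dr
=6\sum_{j\ge0}\frac{(25/3)^j}{j!}\Big(\frac{75}{8d_{3j+4}}-\frac1{d_{3j}}\Big)
\]
and $d_n=(n+1)(n+2)(n+3)(n+4)$. The terms $j=0,\dots,5$ of the sum exceed
\[
-0.0361,\quad-0.0001,\quad0.0066,\quad0.0102,\quad0.0115,\quad0.0111,
\]
which add up to $0.0032$. All later terms are positive, because $d_{n+4}/d_n$ decreases with $n$. Hence $I>0$.

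\section{Memory kernel at late times}
\label{app:kernel}

Here we prove Eqs.~\eqref{hom}, \eqref{pertV} and \eqref{Rbound}. Constants may depend on $\xi$, $b$ and $\kappa_0$, and $\tilde\kappa=\kappa e^\tau\le\kappa_0$ throughout. We use standard properties of the Whittaker function~\cite{AbSt}. It is bounded, $u_\lambda'=O(|\ln x|)$ as $x\to0$, and for $x\to\infty$
\begin{equation}
u_\lambda=e^{i\Sigma(x)}+O(1/x),\qquad u_\lambda'=ie^{i\Sigma(x)}+O(1/x),\qquad \Sigma=x-\lambda\xi\ln2x .\label{asym}
\end{equation}
We abbreviate $u=u_\lambda$ and $\int d\Gamma=\sum_{\lambda,F}\int\frac{d^3x}{(2\pi)^3}\frac x2\chi(x)$, where the integration vector is $\bm p/a$.

\paragraph{Terms with $h=-\lambda$.} Here $T\le C\min(1,\kappa^2/x^2)$, so $xyT\le C\kappa^2$. The remaining factors have only logarithmic singularities, at $x=0$ and $y=0$. The contribution to the kernel in Eq.~\eqref{kernel} is thus at most $C\kappa^2e^\tau\le C\kappa$.

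\paragraph{Terms with $h=\lambda$.} Write $\mathcal O=\lambda\sqrt{p/2}\,o$, with $o=F'(x)u(y)+F(x)u'(y)$. Then
\[
y\,o=-\frac d{dN}\big[F(x)u(y)\big]+(y-x)F'(x)u(y),\qquad \Im\big[o\,F(x)u^*(y)\big]=F(x)^2 .
\]
Integrating by parts in Eq.~\eqref{kernel}, with $\theta(N_0)=0$, we find that these terms contribute
\begin{equation}
\theta\int d\Gamma\,TF^2-\int d\tau\,K_1\tilde\psi-\int d\tau\,K_2\,\tilde\kappa\tilde\theta\label{parts}
\end{equation}
to $U$, where $\psi=\dot\theta$ and
\[
K_1=\int d\Gamma\,T\,F(\tilde x)\Im[o\,u^*(\tilde y)],\qquad
K_2=\int d\Gamma\,T\,\frac{y-x}\kappa F'(\tilde x)\Im[o\,u^*(\tilde y)] .
\]
Since $1-T\le C\min(1,\kappa^2/x^2)$, the first term in Eq.~\eqref{parts} is $[b_0+O(\kappa^2)]\theta$. It cancels the mass term in Eq.~\eqref{master}, as the shift symmetry requires. At fixed $\tau$ and $\kappa\to0$, we have $T\to1$ and $y\to x$, and the logarithms are uniformly integrable. Summing over $F$ then gives $K_1\to\mathcal K$.

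\paragraph{Decay in $\tau$.} It remains to show that $|K_1|+|K_2|\le Ce^{-\tau}$. The region $\tilde x\le2\kappa_0+1$ contributes $O((1+\tau)^2e^{-4\tau})$. Elsewhere $\kappa/x\le\kappa_0/\tilde x<1/2$, and up to errors $O(1/\tilde x)$ we have
\[
T=1,\qquad o=(Fu)'(x),\qquad \frac{y-x}\kappa=\cos\vartheta,\qquad u(\tilde y)=e^{i\Sigma(\tilde x)+i\tilde\kappa\cos\vartheta}.
\]
These errors and those of Eq.~\eqref{asym} integrate to $O(e^{-\tau})$. After the sum over $F$, the remaining integrands of $K_1$ and $K_2$ are the imaginary parts of
\[
\tfrac12\big[(|u|^2)'+(u^2)'e^{-2i\Sigma(\tilde x)}\big]e^{-i\tilde\kappa\cos\vartheta},\qquad
\tfrac12\big[(|u|^2)'-(u^2)'e^{-2i\Sigma(\tilde x)}\big]\,i\cos\vartheta\,e^{-i\tilde\kappa\cos\vartheta}.
\]
Both angular factors have real averages, so the terms with $(|u|^2)'$ drop out. The other terms are Fourier integrals in $x$ at frequency $2e^\tau$. Their amplitude $x^{3+2i\lambda\xi}\chi\,(u^2)'$ has bounded variation, so they are $O(e^{-\tau})$.

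This proves the bound on $K_1$ and $K_2$, and hence on $\mathcal K$. In particular, $|K_2|\tilde\kappa\le C\kappa$. Collecting all terms gives Eqs.~\eqref{pertV} and \eqref{Rbound}, and the limit $k\to0$ gives Eq.~\eqref{hom}.

\end{document}
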